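\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\etr}{etr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two disjoint Wishart minors and Euler's integral]{A short proof of the Wishart moment formula for two disjoint principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Genest, Ouimet and Richards expressed the joint moments of two disjoint principal minors of a Wishart matrix through the Gaussian hypergeometric function of matrix argument. This note gives a short proof of their theorem for the full range of parameters. When a negative power of the smaller minor is written as a gamma integral, the joint moment becomes Euler's integral for ${}_2F_1$, and the identity theorem supplies the remaining exponents. The argument needs no Bessel integral, no Laplace transform of a hypergeometric function, and no hypergeometric transformation formula.
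\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Wishart distribution \cite{Wishart} describes the sums of squares and products of a normal sample, and the principal minors of a Wishart matrix measure the dispersion of groups of variables. Write $\mathcal{S}_{++}^p$ for the cone of real positive definite $p\times p$ matrices, $|\cdot|$ for the determinant, and $\etr(\cdot)$ for $\exp\{\tr(\cdot)\}$. Given $\alpha>p-1$ and $\Sigma\in\mathcal{S}_{++}^p$, the law $\mathcal{W}_p(\alpha,\Sigma)$ has density
\begin{equation}\label{eq:density}
f_{\alpha,\Sigma}(X)=\frac{|A|^{\alpha/2}}{\Gamma_p(\alpha/2)}\,|X|^{\alpha/2-(p+1)/2}\etr(-AX),\qquad A=\Sigma^{-1}/2,
\end{equation}
on $\mathcal{S}_{++}^p$, where $\Gamma_p$ is the multivariate gamma function.

In 1934, Wilks \cite{Wilks34} asked for the moments $\EE(|\X_{11}|^{\nu_1}\cdots|\X_{dd}|^{\nu_d})$, where $\X_{11},\ldots,\X_{dd}$ are the diagonal blocks of $\X\sim\mathcal{W}_p(\alpha,\Sigma)$. Genest, Ouimet and Richards \cite[Theorem~3.1]{GOR} answered the question for $d=2$: the joint moment is the product of the two marginal moments and a ${}_2F_1$ function of matrix argument. Their formula is the matrix analog of Nabeya's formula \cite{Nabeya} for bivariate normal absolute moments, and they deduced from it the two-block case of a Wishart version of the Gaussian product inequality.

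Later work has concerned an arbitrary number of blocks. Gaunt and Ouimet \cite{GO} found a recursion for nonnegative integer exponents, and Zhao \cite{Zhao} treats real exponents. Both refer to \cite{GOR} for the hypergeometric formula. Proofs of the Gaussian product inequality \cite{OG} and of its Wishart version \cite{Wang,Zhao} have also appeared in recent preprints.

The proof in \cite{GOR}, which seems to be the only one in the literature, integrates the density \eqref{eq:density} one block at a time. The off-diagonal block is rescaled and removed by a Bessel integral of James \cite{James}, which produces a ${}_0F_1$. Two Laplace transforms of Herz \cite{Herz} turn this into a ${}_1F_1$ and then into a ${}_2F_1$. Finally, the matrix form of Euler's transformation brings the parameters of the ${}_2F_1$ to their stated values.

The proof given here avoids all of these steps. A negative power of $|\X_{11}|$ is a mixture of exponentials $\etr(-S\X_{11})$. Such a factor only changes the scale matrix of the Wishart law, so a moment of the single minor $|\X_{22}|$ is all that remains to be computed. The resulting integral over $S$ is Euler's integral for ${}_2F_1$, with the required parameters already in place. This proves the formula for $\nu_1$ in an interval, and analytic continuation in $\nu_1$ completes the proof. Euler's integral is the only hypergeometric identity used. It is more basic than Euler's transformation, whose usual derivation starts from it; see \cite[Section~7.4]{Muirhead}.

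The first move is borrowed. Gamma integrals for negative powers were used by Wei \cite{Wei} and, together with a change of covariance matrix, by Zhou, Zhao, Hu and Song \cite{ZZHS} to obtain Gaussian product inequalities. The closest earlier work is that of Genest, Ouimet and Richards \cite{GOR-EJP}, who combine the same device with the moments of a single Wishart minor to bound joint moments with exponents of mixed signs. The idea of perturbing the parameters of the Wishart integral and then integrating out the perturbation goes back at least to Wilks \cite{Wilks32}. The contribution of this note is to observe that, for two blocks, the integral can be recognized rather than estimated, and that the exponents which it covers determine all the others.

Section~\ref{sec:definitions} fixes the notation and states the classical formulas that are needed. The theorem is stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proof}. Appendix~\ref{app:euler} recalls the short derivation of Euler's integral.

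\section{Definitions}\label{sec:definitions}

For a positive integer $m$ and $\operatorname{Re}\beta>(m-1)/2$, let
\[
\Gamma_m(\beta)=\pi^{m(m-1)/4}\prod_{j=1}^m\Gamma\{\beta-(j-1)/2\}.
\]
The gamma integral \cite[Theorems~2.1.11 and~2.1.12]{Muirhead}, which says that \eqref{eq:density} has total mass one, reads
\begin{equation}\label{eq:gamma}
\int_{\mathcal{S}_{++}^m}\etr(-BS)\,|S|^{\beta-(m+1)/2}\rd S=\Gamma_m(\beta)\,|B|^{-\beta},\qquad B\in\mathcal{S}_{++}^m.
\end{equation}

For a partition $\kappa=(k_1,\ldots,k_m)$ of $k$, let
\[
(a)_\kappa=\prod_{j=1}^m\prod_{i=0}^{k_j-1}\{a-(j-1)/2+i\},
\]
and let $C_\kappa$ be the zonal polynomial indexed by $\kappa$, a symmetric function of the eigenvalues of its argument \cite[Section~7.2]{Muirhead}. Let $\mathcal{D}_m$ be the set of symmetric $m\times m$ matrices with all eigenvalues in $[0,1)$. For $a,b\in\C$, $c>(m-1)/2$ and $M\in\mathcal{D}_m$, the Gaussian hypergeometric function of matrix argument is the sum of the series
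\begin{equation}\label{eq:series}
{}_2F_1(a,b;c;M)=\sum_{k=0}^\infty\sum_{\kappa\vdash k}\frac{(a)_\kappa(b)_\kappa}{(c)_\kappa}\,\frac{C_\kappa(M)}{k!},
\end{equation}
which converges absolutely \cite[Theorem~6.3]{GR}. It is an entire function of $a$. Indeed, if $a$ lies in the disk of radius $r$ centered at $0$, a comparison of factors shows that $(a)_\kappa$ has modulus at most $(r+m)_\kappa$, so the series converges uniformly on that disk.

Euler's integral, due in this setting to Herz \cite{Herz} (see \cite[Theorem~7.4.2]{Muirhead} or Appendix~\ref{app:euler}), states that if $(m-1)/2<a<c-(m-1)/2$, $b\in\R$ and $M\in\mathcal{D}_m$, then
\begin{multline}\label{eq:euler}
\int_{0<U<I_m}|U|^{a-(m+1)/2}\,|I_m-U|^{c-a-(m+1)/2}\,|I_m-MU|^{-b}\rd U\\
=\frac{\Gamma_m(a)\Gamma_m(c-a)}{\Gamma_m(c)}\,{}_2F_1(a,b;c;M).
\end{multline}
Here $0<U<I_m$ means that $U$ and $I_m-U$ belong to $\mathcal{S}_{++}^m$.

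\section{Result}\label{sec:result}

All $p\times p$ matrices below are split into blocks of sizes $p_i\times p_j$, with $i,j\in\{1,2\}$.

\begin{theorem}[Genest, Ouimet and Richards \cite{GOR}]\label{thm:main}
Let $1\le p_1\le p_2$ be integers and $p=p_1+p_2$. Let $\X\sim\mathcal{W}_p(\alpha,\Sigma)$, where $\alpha>p-1$ and $\Sigma\in\mathcal{S}_{++}^p$, and set $A=\Sigma^{-1}/2$ and $P=A_{11}^{-1/2}A_{12}A_{22}^{-1/2}$.

\smallskip
\textup{(a)} If $\nu_i>-\alpha/2+(p_i-1)/2$ for $i\in\{1,2\}$, then
\begin{equation}\label{eq:main}
\EE(|\X_{11}|^{\nu_1}|\X_{22}|^{\nu_2})=\EE(|\X_{11}|^{\nu_1})\,\EE(|\X_{22}|^{\nu_2})\,{}_2F_1(-\nu_1,-\nu_2;\alpha/2;PP^\top),
\end{equation}
where
\begin{equation}\label{eq:one}
\EE(|\X_{ii}|^{\nu_i})=|2\Sigma_{ii}|^{\nu_i}\,\frac{\Gamma_{p_i}(\alpha/2+\nu_i)}{\Gamma_{p_i}(\alpha/2)}.
\end{equation}

\textup{(b)} Let $T$ be a real symmetric matrix with $A_T=A-T\in\mathcal{S}_{++}^p$, and let $\nu_0\in\R$ satisfy $\alpha_0=\alpha+2\nu_0>p-1$. Let $\X_T\sim\mathcal{W}_p\{\alpha_0,(\Sigma^{-1}-2T)^{-1}\}$ and $P_T=(A_T)_{11}^{-1/2}(A_T)_{12}(A_T)_{22}^{-1/2}$. If $\nu_i>-\alpha_0/2+(p_i-1)/2$ for $i\in\{1,2\}$, then
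\begin{multline}\label{eq:general}
\EE\{\etr(T\X)\,|\X|^{\nu_0}|\X_{11}|^{\nu_1}|\X_{22}|^{\nu_2}\}
=\frac{\EE\{\etr(T\X)\}}{\EE(|\X_T|^{-\nu_0})}\\
\times\EE\{|(\X_T)_{11}|^{\nu_1}\}\,\EE\{|(\X_T)_{22}|^{\nu_2}\}\,{}_2F_1(-\nu_1,-\nu_2;\alpha_0/2;P_TP_T^\top).
\end{multline}
\end{theorem}

\begin{remark}
The assumption $p_1\le p_2$ is a matter of labeling. In the proof, it ensures that the interval \eqref{eq:interval} is nonempty for every $\alpha>p-1$. This is the reason for applying the gamma integral to the smaller minor.
\end{remark}

\section{Proof}\label{sec:proof}

Set $c=\alpha/2$, $m=p_1$, $I=I_m$ and $M=PP^\top$. Everything rests on the fact, visible from \eqref{eq:density}, that for $T$ and $\nu_0$ as in part~(b),
\begin{equation}\label{eq:tilt}
\etr(TX)\,|X|^{\nu_0}f_{\alpha,\Sigma}(X)=Kf_T(X),\qquad K=\frac{|A|^c\,\Gamma_p(c+\nu_0)}{|A_T|^{c+\nu_0}\,\Gamma_p(c)},
\end{equation}
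where $f_T$ is the density of $\X_T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: One minor.}
Integrating \eqref{eq:tilt} with $\nu_0=0$ gives $\EE\{\etr(T\X)\}=|I_p-2\Sigma T|^{-c}$. If $T$ vanishes outside the block $T_{ii}$, this equals $|I_{p_i}-2\Sigma_{ii}T_{ii}|^{-c}$. Hence $\X_{ii}\sim\mathcal{W}_{p_i}(\alpha,\Sigma_{ii})$, and \eqref{eq:one} follows from \eqref{eq:gamma}. Since $(2\Sigma_{22})^{-1}$ is the Schur complement of $A_{11}$ in $A$, one has $|2\Sigma_{22}|=|A_{11}|/|A|$, so
\begin{equation}\label{eq:oneA}
\EE(|\X_{22}|^{\nu_2})=\frac{\Gamma_{p_2}(c+\nu_2)}{\Gamma_{p_2}(c)}\left(\frac{|A_{11}|}{|A|}\right)^{\nu_2}.
\end{equation}

\smallskip
\emph{Step 2: Normalization.}
The other Schur complement is
\begin{equation}\label{eq:schur}
(2\Sigma_{11})^{-1}=A_{11}-A_{12}A_{22}^{-1}A_{21}=A_{11}^{1/2}(I-M)A_{11}^{1/2}.
\end{equation}
Thus $M\in\mathcal{D}_m$, and $I-M$ is similar to $(2\Sigma_{11}A_{11})^{-1}$. For $G\in\mathcal{S}_{++}^m$ and $D=\diag(G,I_{p_2})$, replacing $\X$ by $D\X D\sim\mathcal{W}_p(\alpha,D\Sigma D)$ turns $\Sigma_{11}A_{11}$ into $G\Sigma_{11}A_{11}G^{-1}$. It therefore preserves the eigenvalues of $M$ and multiplies both sides of \eqref{eq:main} by $|G|^{2\nu_1}$. So in proving \eqref{eq:main}, one may assume that $2\Sigma_{11}=I$. Then \eqref{eq:schur} gives
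\begin{equation}\label{eq:normal}
A_{11}-A_{12}A_{22}^{-1}A_{21}=I,\qquad A_{11}^{-1}=I-M.
\end{equation}

\smallskip
\emph{Step 3: An interval of exponents.}
For $S\in\mathcal{S}_{++}^m$, take $T=-\diag(S,0)$ and $\nu_0=0$ in \eqref{eq:tilt}, so that $A_T$ is obtained from $A$ by adding $S$ to $A_{11}$. By \eqref{eq:normal},
\[
\frac{|A_T|}{|A|}=|I+S|,\qquad\frac{|(A_T)_{11}|}{|A_{11}|}=|I+S-MS|.
\]
Applying \eqref{eq:oneA} to $\X_T$ and to $\X$ therefore yields
\begin{equation}\label{eq:key}
\begin{aligned}
\frac{\EE\{\etr(-S\X_{11})\,|\X_{22}|^{\nu_2}\}}{\EE(|\X_{22}|^{\nu_2})}
&=|I+S|^{-c}\left(\frac{|I+S-MS|}{|I+S|}\right)^{\nu_2}\\
&=|I+S|^{-c}\,|I-MU|^{\nu_2},
\end{aligned}
\end{equation}
where $U=S(I+S)^{-1}=I-(I+S)^{-1}$. The map $S\mapsto U$ is a bijection from $\mathcal{S}_{++}^m$ onto $\{0<U<I\}$, and $\mathrm{d}U=|I+S|^{-(m+1)}\rd S$ by the Jacobian of matrix inversion \cite[Theorem~2.1.8]{Muirhead}. Hence, for real $a$,
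\[
|S|^{a-(m+1)/2}\,|I+S|^{-c}\rd S=|U|^{a-(m+1)/2}\,|I-U|^{c-a-(m+1)/2}\rd U.
\]
Now let
\begin{equation}\label{eq:interval}
(m-1)/2<a<c-(m-1)/2.
\end{equation}
This interval is nonempty because $2c>p-1\ge2m-1$. Multiply \eqref{eq:key} by $|S|^{a-(m+1)/2}/\Gamma_m(a)$ and integrate over $S$. On the left, use Tonelli's theorem and \eqref{eq:gamma} with $B=\X_{11}$. On the right, the integral is Euler's integral \eqref{eq:euler} with $b=-\nu_2$. The result is
\[
\frac{\EE(|\X_{11}|^{-a}|\X_{22}|^{\nu_2})}{\EE(|\X_{22}|^{\nu_2})}=\frac{\Gamma_m(c-a)}{\Gamma_m(c)}\,{}_2F_1(a,-\nu_2;c;M).
\]
In view of \eqref{eq:one}, this is \eqref{eq:main} for every admissible $\nu_2$ and every $\nu_1=-a$ in the interval $J=(-c+(m-1)/2,\,-(m-1)/2)$.

\smallskip
\emph{Step 4: All exponents.}
Fix $\nu_2$, and let $\nu_1$ vary in the half-plane
\[
H=\{z\in\C:\operatorname{Re}z>-c+(m-1)/2\}.
\]
The right-hand side of \eqref{eq:main}, written by means of \eqref{eq:one}, is holomorphic on $H$. The left-hand side is finite for $\nu_1\in J$ by Step~3. It is finite for $\nu_1>0$ by H\"older's inequality and \eqref{eq:one}, because $q\nu_2>-c+(p_2-1)/2$ for some $q>1$. Every compact subset of $H$ lies in a strip $s\le\operatorname{Re}\nu_1\le t$ with $s\in J$ and $t>0$, and on this strip the integrand is dominated by the integrable variable
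\[
(|\X_{11}|^s+|\X_{11}|^t)\,|\X_{22}|^{\nu_2}.
\]
So the left-hand side is holomorphic on $H$ as well. The two sides agree on $J$, and hence on $H$ by the identity theorem. This proves~(a).

\smallskip
\emph{Step 5: Part \textup{(b)}.}
Multiplying \eqref{eq:tilt} by $|X|^{-\nu_0}$ and integrating shows that $K=\EE\{\etr(T\X)\}/\EE(|\X_T|^{-\nu_0})$. Multiplying it by $|X_{11}|^{\nu_1}|X_{22}|^{\nu_2}$ instead shows that the left-hand side of \eqref{eq:general} equals $K\,\EE\{|(\X_T)_{11}|^{\nu_1}|(\X_T)_{22}|^{\nu_2}\}$. Part~(a), applied to $\X_T$, now gives \eqref{eq:general}.
\end{proof}

\appendix

\section{Euler's integral}\label{app:euler}

For completeness, here is the standard derivation of \eqref{eq:euler}, which is the same as in the scalar case. Let $a,b,c$ and $M$ be as in \eqref{eq:euler}. For $0<U<I_m$, the matrix $MU$ has the same eigenvalues as $U^{1/2}MU^{1/2}\in\mathcal{D}_m$, and the binomial series \cite[Corollary~7.3.5]{Muirhead} gives
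\[
|I_m-MU|^{-b}=\sum_{k=0}^\infty\sum_{\kappa\vdash k}(b)_\kappa\,\frac{C_\kappa(MU)}{k!}.
\]
Constantine's beta integral \cite{Constantine}, \cite[Theorem~7.2.10]{Muirhead}, is
\begin{multline*}
\int_{0<U<I_m}|U|^{a-(m+1)/2}\,|I_m-U|^{c-a-(m+1)/2}\,C_\kappa(MU)\rd U\\
=\frac{\Gamma_m(a)\Gamma_m(c-a)}{\Gamma_m(c)}\,\frac{(a)_\kappa}{(c)_\kappa}\,C_\kappa(M).
\end{multline*}
Integrating the series term by term gives \eqref{eq:euler}. Fubini's theorem applies because zonal polynomials are nonnegative on $\mathcal{D}_m$ and \eqref{eq:series} converges absolutely.

\begin{thebibliography}{99}

\bibitem{Constantine}
A.~G. Constantine, \emph{Some non-central distribution problems in multivariate analysis}, Ann. Math. Statist. \textbf{34} (1963), 1270--1285.

\bibitem{GO}
R.~E. Gaunt and F.~Ouimet, \emph{On Wilks' problem: Exact recursive formulas via Stein's method for the joint moments of disjoint principal minors of Wishart random matrices}, preprint, 2026, arXiv:2607.03984.

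\bibitem{GOR-EJP}
C.~Genest, F.~Ouimet, and D.~Richards, \emph{On the Gaussian product inequality conjecture for disjoint principal minors of Wishart random matrices}, Electron. J. Probab. \textbf{29} (2024), Paper No.~166; arXiv:2311.00202.

\bibitem{GOR}
C.~Genest, F.~Ouimet, and D.~Richards, \emph{An explicit Wishart moment formula for the product of two disjoint principal minors}, Proc. Amer. Math. Soc. \textbf{153} (2025), 1299--1311; arXiv:2409.14512.

\bibitem{GR}
K.~I. Gross and D.~St.~P. Richards, \emph{Special functions of matrix argument. I. Algebraic induction, zonal polynomials, and hypergeometric functions}, Trans. Amer. Math. Soc. \textbf{301} (1987), 781--811.

\bibitem{Herz}
C.~S. Herz, \emph{Bessel functions of matrix argument}, Ann. of Math. (2) \textbf{61} (1955), 474--523.

\bibitem{James}
A.~T. James, \emph{Distributions of matrix variates and latent roots derived from normal samples}, Ann. Math. Statist. \textbf{35} (1964), 475--501.

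\bibitem{Muirhead}
R.~J. Muirhead, \emph{Aspects of Multivariate Statistical Theory}, Wiley, New York, 1982.

\bibitem{Nabeya}
S.~Nabeya, \emph{Absolute moments in 2-dimensional normal distribution}, Ann. Inst. Statist. Math. \textbf{3} (1951), 2--6.

\bibitem{OG}
F.~Ouimet and D.~Greaves, \emph{A proof of the strong Gaussian product inequality conjecture}, preprint, 2026, arXiv:2609.20234.

\bibitem{Wang}
H.~Wang, \emph{A subharmonicity principle with applications to product inequalities}, preprint, 2026, arXiv:2611.40994.

\bibitem{Wei}
A.~Wei, \emph{Representations of the absolute value function and applications in Gaussian estimates}, J. Theoret. Probab. \textbf{27} (2014), 1059--1070.

\bibitem{Wilks32}
S.~S. Wilks, \emph{On the sampling distribution of the multiple correlation coefficient}, Ann. Math. Statist. \textbf{3} (1932), 196--203.

\bibitem{Wilks34}
S.~S. Wilks, \emph{Moment-generating operators for determinants of product moments in samples from a normal system}, Ann. of Math. (2) \textbf{35} (1934), 312--340.

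\bibitem{Wishart}
J.~Wishart, \emph{The generalised product moment distribution in samples from a normal multivariate population}, Biometrika \textbf{20A} (1928), 32--52.

\bibitem{Zhao}
G.~Zhao, \emph{Stochastic operator algebras: Intrinsic cumulant geometry}, preprint, 2026, arXiv:2606.29292.

\bibitem{ZZHS}
Q.-Q. Zhou, H.~Zhao, Z.-C. Hu, and R.~Song, \emph{Some new results on Gaussian product inequalities}, J. Math. Anal. Appl. \textbf{531} (2024); arXiv:2308.13740.

\end{thebibliography}

\end{document}
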